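\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\H}{\mathcal H}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\urp}{\mathfrak u^1_{\rm res}(\H)}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}

\title{Solutions of Higher Rank for Integrable Systems\\ Related to the Restricted Grassmannian}
\author{Claude}
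\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hierarchy of Lax equations on the Banach Lie--Poisson space related to the restricted Grassmannian is solved for all initial data. For partial isometries of any finite rank it is linearized on the product of a torus and countably many Grassmannians, with no genericity assumption. Every such solution is asymptotically almost periodic, apart from its component in the kernel of the diagonal block. This exception cannot be removed: already in rank two there are minimal sets on which ${\rm SU}(2)$ acts freely, commuting with the flow.
\end{abstract}

\noindent\emph{Key words:} integrable systems; restricted Grassmannian; partial isometries; spectral curves of infinite genus; almost periodicity; minimal sets

\noindent\emph{2020 Mathematics Subject Classification:} 37K10; 37K20; 37B05; 47B35; 30H15

\section{Introduction}

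This paper is concerned with the solutions of the hierarchy of commuting Hamiltonian equations constructed by Goli\'nski and Odzijewicz \cite{GO} on the Banach Lie--Poisson space $\urp$, whose affine coadjoint orbits include the restricted Grassmannian \cite{BRT}. Goli\'nski and Tumpach \cite{GT} showed that, when one diagonal block of the unknown operator vanishes, the hierarchy descends to partial isometries. They solved it for partial isometries of rank one \cite[Theorem~5.10]{GT}: in an eigenbasis of the other diagonal block $D$, each coordinate rotates with constant speed. Their method stops at rank one, and higher rank is left open both in \cite{GT} and in its finite-dimensional companion \cite{GT-fin}.

We prove three results.
\begin{itemize}
\item Theorem~\ref{thm:formula} gives a formula for the solution with an arbitrary initial condition in $\urp$. The rank may be infinite and neither diagonal block has to vanish.
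\item Theorem~\ref{thm:lin} extends the linearization from rank one to every finite rank and every initial condition. The linear flow lives on the product of a torus, in general of infinite dimension, and countably many Grassmannians. It determines the solution up to a unitary transformation of $\ker D$. If $D$ is injective, every solution therefore converges in norm to almost periodic solutions as $t\to\pm\infty$ (Corollary~\ref{cor:ap}).
\item Theorem~\ref{thm:su2} shows that the kernel is a true obstruction. For every trace-class $D$ of infinite rank with $\dim\ker D\geq2$, there are solutions of rank two whose orbit closure is a minimal set with a free action of ${\rm SU}(2)$ commuting with the flow. They are not asymptotically almost periodic, and they are generic among data whose kernel component is an isometry. Thus the motion on tori found in rank one fails in rank two, even for trace-class data.
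\end{itemize}

Several ingredients are classical. The Lax matrix we use is an operator version of that of Adams, Harnad and Previato \cite{AHP}. When it is rational and generic, its flows are integrated by theta functions \cite{AHH}; for singular algebraic spectral curves see \cite{Izo}. Theorem~\ref{thm:formula} is an application of the factorization method \cite{RS,SW}, a Banach version of which is developed in \cite{GT-AKS}. Spectral curves of infinite genus are treated in \cite{Sch} for periodic Lax operators. Linearizing a flow by the monodromy of functions on one half of a real curve is an idea from the theory of Sodin and Yuditskii \cite{SY}; see also \cite{PY}. In Section~\ref{sec:su2} we use the dressing transformation \cite{TU,ZS} and a category argument of the kind used for skew products in \cite{GW}. To our knowledge, Theorems~\ref{thm:lin} and~\ref{thm:su2} are new. In them the spectral curve may have infinite genus and infinitely many singular points of any type. The fact that makes this manageable is Lemma~\ref{lem:delta}: since $D$ is of trace class, the discriminant has no singular inner factor.

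Section~\ref{sec:lax} rewrites the hierarchy in terms of a Lax operator with a spectral parameter. Section~\ref{sec:formula} contains the general solution. Section~\ref{sec:finite} is devoted to the linearization in finite rank and to the behaviour for large times. Section~\ref{sec:su2} constructs the minimal sets in rank two and ends with the cases that we leave open.

\section{The hierarchy and its Lax operator}\label{sec:lax}

Let $\H=\H_+\oplus\H_-$ be a separable Hilbert space and let $P_\pm$ be the corresponding orthogonal projections. We write an element of $\urp$ as
\[
\mu=\ii M,\qquad M=\begin{pmatrix}A&X^*\\X&D\end{pmatrix},
\]
where $A$ and $D$ are self-adjoint and of trace class, and $X\in L^2(\H_+,\H_-)$ is Hilbert--Schmidt. (The operator called $D$ in \cite{GT} is our $\ii D$.) The hierarchy consists of the commuting flows \cite{GO,GT}
\begin{equation}\label{hier}
\frac{\partial\mu}{\partial t^n_k}=\ii^{n+1}[\mu,H^n_k(\mu)],\qquad
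H^n_k(\mu)=\sum_{\substack{i_0,\dots,i_n\in\{0,1\}\\ i_0+\dots+i_n=k}}P_+^{i_0}\mu P_+^{i_1}\cdots\mu P_+^{i_n},
\end{equation}
for $n\geq1$ and $1\leq k\leq n+1$. If $A=0$, then $B=|X|$ is conserved \cite[Section~5]{GT}, and the evolving partial isometry $u$ is given by the polar decomposition $\ii X=uB$.

Let $\Pi_d$ be the orthogonal projection onto $\ker(D-d)$. The \emph{Lax operator} is
\[
W(z)=A+X^*(z-D)^{-1}X=A+\sum_d\frac{X^*\Pi_dX}{z-d}.
\]
Fix $\rho>\norm D$. For a function $F(z)=\sum_mF_mz^m$ on the circle $|z|=\rho$, with values in $\H_+$ or in the bounded operators on $\H_+$, put
\[
\ev_X(F)=\frac1{2\pi\ii}\oint_{|z|=\rho}(z-D)^{-1}XF(z)\,dz=\sum_{m\geq0}D^mXF_m .
\]

\begin{prop}
Along the flow $t^n_k$ the blocks $A$ and $D$ are constant, and
\begin{equation}\label{eqX}
\dot X=-\ii\,\ev_X\bigl(f(z,W(z))\bigr)
\end{equation}
with $f=f^n_k:=(-1)^{n+1}\sum_{a=k-1}^n\binom a{k-1}w^az^{n-a}$.
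\end{prop}

\begin{proof}
Let $T=1+\lambda P_+=P_-+(1+\lambda)P_+$. Then $\sum_k\lambda^kH^n_k(M)=T(MT)^n$ and
\[
[M,T(MT)^n]=[M(TM)^n,T]=\lambda\sum_{a=0}^n(1+\lambda)^a[R_{a,n-a},P_+],
\]
where $R_{a,b}$ is the sum of all words $MP_\pm M\cdots P_\pm M$ with $a$ factors $P_+$ and $b$ factors $P_-$. Hence \eqref{hier} reads
\[
\dot M=(-1)^n\ii\,[M,H^n_k(M)]=(-1)^n\ii\sum_a\binom a{k-1}[R_{a,n-a},P_+],
\]
and the diagonal blocks are constant. By the Neumann series, $(R_{a,b})_{-+}$ is the coefficient of $w^{-a-1}z^{-b-1}$ in
\[
\bigl((wP_++zP_--M)^{-1}\bigr)_{-+}=(z-D)^{-1}X(w-W(z))^{-1}.
\]
This coefficient is $\ev_X(z^bW^a)$.
\end{proof}

The $f^n_k$ form a basis of the real polynomials without constant term. We encode a finite collection of times by $f=\sum t^n_kf^n_k$. The solution at these times is the solution of \eqref{eqX} at time $1$, and we denote it by $X_f$. Thus $t\mapsto X_{tf}$ solves \eqref{eqX}. The Lax operator of $X_f$ is denoted by $W_f$.

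\section{Solution for arbitrary initial data}\label{sec:formula}

Let $H^2$ be the Hardy space of $\H_+$-valued functions in the disc $|z|<\rho$. The Toeplitz operator $T(G)$ is the compression to $H^2$ of multiplication by $G$. We identify $\H_+$ with the constant functions in $H^2$ and put
\[
G_f(z)=\exp\bigl(\ii f(z,W_0(z))\bigr).
\]

\begin{thm}\label{thm:formula}
For every initial condition in $\urp$ and every real polynomial $f$, the solution $X_f$ exists, $T(G_f)$ is invertible, and
\begin{equation}\label{formula}
X_fe=\ev_{X_0}\bigl(T(G_f)^{-1}e\bigr),\qquad e\in\H_+ .
\end{equation}
There is a unique entire function $g_f$ with invertible values such that $g_f^-:=g_fG_f^{-1}$ is holomorphic at $\infty$ with value $1$. It satisfies
\begin{equation}\label{gf}
g_f(\bar z)^*=g_f(z)^{-1},\qquad \Pi_dX_f=\Pi_dX_0\,g_f(d)^{-1},\qquad W_f=g_fW_0g_f^{-1}.
\end{equation}
\end{thm}

\begin{proof}
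Let $N(z)=\sum N_mz^m$ be the polynomial part of $f(z,W(z))$ at $\infty$. Its coefficients are self-adjoint, and \eqref{eqX} reads $\dot X=-\ii\sum D^mXN_m$. This is a polynomial vector field on $L^2(\H_+,\H_-)$, and
\[
\frac d{dt}\norm X_2^2=2\sum_m\Imm\Tr(X^*D^mXN_m)=0 .
\]
So all solutions are global.

Along a solution define $g$ by $\dot g=\ii N(z)g$ and $g|_{t=0}=1$. It is entire and invertible, and $g(\bar z)^*=g(z)^{-1}$. The equation $\Pi_d\dot X=-\ii\,\Pi_dXN(d)$ gives the second identity in \eqref{gf}. It also gives
\[
\dot W=\ii\sum_d\frac{[N(d),X^*\Pi_dX]}{z-d},
\]
so $\dot W-\ii[N,W]$ is a polynomial in $z$. It vanishes at $\infty$, because $[N,W]=[N-f(z,W),W]=O(1/z)$. Hence $\dot W=\ii[N,W]$, which proves the third identity.

It follows that $g^-=gG_{tf}^{-1}$ solves $\dot g^-=\ii\bigl(N-f(z,W)\bigr)g^-$. Therefore $g^-$ is holomorphic and invertible for $|z|>\norm D$, and $g^-(\infty)=1$. Uniqueness follows from Liouville's theorem.

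Finally, $G_f=(g_f^-)^{-1}g_f$ gives $T(G_f)=T((g_f^-)^{-1})\,T(g_f)$, whose inverse is $T(g_f^{-1})\,T(g_f^-)$. Since $T(g_f^-)e=e$, we get $T(G_f)^{-1}e=g_f^{-1}e$. By \eqref{gf}, $X_f=\ev_{X_0}(g_f^{-1})$.
\end{proof}

\begin{rem}
If $\dim\H_+=1$, then $g_f=\ee^{\ii N}$, where $N$ is the polynomial part of $f(z,W_0)$. Thus $\Pi_dX_f=\ee^{-\ii N(d)}\Pi_dX_0$, which is the solution of \cite[Theorem~5.10]{GT}.

Infinitely many times may also be non-zero. Let the real power series $f$ converge for $|z|,|w|<R$, where $R$ exceeds both $\rho$ and $\norm A+\norm{X_0}_2^2/(\rho-\norm D)$. The proof of \eqref{formula} then applies, with $N$ the non-negative part of the Laurent series on $|z|=\rho$ and $g$ holomorphic in the disc.
\end{rem}

\section{Flows on partial isometries of finite rank}\label{sec:finite}

In this section $\dim\H_+=r<\infty$, while $\H_-$ is arbitrary. This covers partial isometries of rank $r$: if $A=0$, then $X_f$ vanishes on $\ker B$, and we may replace $\H_+$ by $\im B$. We fix the initial condition and write $W=W_0$.

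The matrix $W$ is meromorphic on the Riemann sphere, except possibly at $0$. Let $\mathcal D$ be its set of poles. If $\mathcal D$ is infinite, put $Q=\Pi_0$; otherwise put $Q=0$. In both cases
\[
(1-Q)X_f=\sum_{d\in\mathcal D}\Pi_dX_f .
\]
A point of $\R\cup\{\infty\}$ is called \emph{regular} if $W$ is meromorphic there. We use the standard theory of the Smirnov class $N^+$ in the upper half-plane $\C_+$ \cite{Gar}.

\subsection{The spectral curve and its discriminant}

Let $w_1,\dots,w_s$ be the distinct eigenvalues of $W(z)$ at a generic point $z$, and let $E_1,\dots,E_s$ be the eigenprojections. The matrix $W$ is Hermitian on $\R$. By Rellich's theorem \cite[Chapter~II, \S6]{Kato}, near a regular point the $w_k$ are meromorphic and the $E_k$ are holomorphic; on the real axis the $w_k$ are real and the $E_k$ are orthogonal projections. Put
\[
\delta=\prod_{k\neq l}(w_k-w_l),\qquad Z=\{\zeta\in\C_+\mid\delta(\zeta)=0\},\qquad\Omega=\C_+\setminus Z .
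\]
The function $\delta$ is single-valued and holomorphic off the spectrum of $D$. The identity $\prod_k(W-w_k)=0$ holds near $\infty$, hence everywhere. So $W$ is diagonalizable on $\Omega$, and
\[
E_k=\prod_{l\neq k}\frac{W-w_l}{w_k-w_l}.
\]
The entries of $W$ are linear combinations of Herglotz functions, so they belong to $N^+$. Hence there is an outer function $\Phi$ with $|\Phi|\geq1$ and
\begin{equation}\label{outer}
|\delta|\leq|\Phi|,\qquad\norm{\delta E_k}\leq|\Phi| .
\end{equation}

\begin{lem}\label{lem:delta}
One has $\delta=\beta\Phi_1$, where $\beta$ is a Blaschke product and $\Phi_1$ is outer.
\end{lem}

\begin{proof}
By \eqref{outer}, $\delta\in N^+$. It is meromorphic at every boundary point other than $0$. So its singular inner factor is $\ee^{-\ii c/z}$ for some $c\geq0$.

Let $q(z)=\det(1-D/z)$, and let $d_j$ be the eigenvalues of $D$ with multiplicity. Since $\sum|d_j|<\infty$, both $|q(z)|$ and $\norm{q(z)(1-D/z)^{-1}}$ are at most
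\[
\prod_j(1+|d_j/z|)=\ee^{o(1/|z|)}\qquad(z\to0).
\]
Thus $qW$ is an entire function of $1/z$ of exponential type zero, and so is $F=q^{s(s-1)}\delta$.

Suppose $c>0$. An outer function is at most $\ee^{o(1/y)}$ at $\ii y$ as $y\to0$, and $\delta(\bar z)=\overline{\delta(z)}$. Hence $F(\pm\ii y)\to0$. An entire function of type zero that is bounded on a line is constant \cite[Chapter~6]{Boas}. So $F=0$, a contradiction.
\end{proof}

Let $\Sigma$ be the Riemann surface of the multivalued function $w(z)$ over $\C_+$. It is an $s$-sheeted branched covering, possibly disconnected. Enlarge $\rho$ so that $w_k$ and $E_k$ are holomorphic for $|z|>\rho$ and $\Omega_\infty=\{z\in\C_+\mid|z|>\rho\}$ does not meet $Z$. The branches of a function $h$ on $\Sigma$ are denoted by $h_k$.

\begin{lem}\label{lem:h}
Given real polynomials $\phi_1,\dots,\phi_s$, there is a unique harmonic function $h$ on $\Sigma$ such that $h=O(\Imm z)$ over bounded sets and $h_k-\Imm\phi_k\to0$ as $z\to\infty$ in $\Omega_\infty$.
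\end{lem}

\begin{proof}
Let $\chi(|z|)$ be a smooth cut-off, equal to $0$ for $|z|\leq2\rho$ and to $1$ for $|z|\geq3\rho$. Define $h^0=\chi\Imm\phi_k$ on the $k$-th sheet over $\Omega_\infty$, and $h^0=0$ elsewhere. Then $\Delta h^0$ is bounded and supported over a half-annulus. Add to $h^0$ the Green potential of $\Delta h^0$ on $\Sigma$; the sum $h$ is harmonic. The Green function of $\Sigma$ is at most the pull-back of that of $\C_+$, so the added term is $O\bigl(\Imm z/(1+|z|^2)\bigr)$.

For uniqueness, apply the maximum principle in $\C_+$ to $\max_k|h_k-h'_k|$.
\end{proof}

\subsection{The linear flow}

Given $f$, let $\phi_k$ be the polynomial part of $f(z,w_k(z))$ at $\infty$, and take $h$ from Lemma~\ref{lem:h}. On $\Omega_\infty$ write $h_k=\Imm\xi_k$ with $\xi_k$ holomorphic. By reflection $\xi_k-\phi_k$ is holomorphic at $\infty$, and we normalize it to vanish there. We continue $w_k$, $E_k$ and $\xi_k$ to the universal covering $\widetilde\Omega$ of $\Omega$. The following objects all depend linearly on $f$.

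A deck transformation $\gamma$ permutes the indices $k$, and
\[
\xi_k\circ\gamma=\xi_{\gamma k}+\omega_{\gamma,k},\qquad\omega_{\gamma,k}\in\R .
\]

For $a\in Z\cup\mathcal D$ fix a small disc $\Delta_a$ centred at $a$. Over $\Delta_a\cap\C_+$ the surface $\Sigma$ is a union of discs or half-discs. There $h=\Imm\xi^a$ with $\xi^a$ single-valued. We extend $\xi^a$ by reflection if $a$ is real, and normalize it by $\Ree\xi^a=0$ over $a$. The matrix
\[
\Xi_a=\sum_k\xi^a_kE_k
\]
is single-valued and meromorphic in $\Delta_a$. For $a\in\mathcal D$ it is holomorphic and vanishes at $a$. Fix a lift to $\widetilde\Omega$ of some open disc in $\Delta_a\cap\Omega$. On it the differences $\omega_{a,k}=\xi_k-\xi^a_k$ are real constants.

For $\zeta\in Z$, let $\OO$ be the ring of holomorphic germs at $\zeta$. Let $\mathcal R$ be the ring of matrix germs $\sum\varphi_kE_k$, where $\varphi$ is holomorphic on $\Sigma$ near the fibre over $\zeta$. The elements of $\delta\mathcal R$ are holomorphic. Hence the module $L$ generated by $\mathcal R\OO^r$ satisfies $\delta L\subset\OO^r\subset L$. Put
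\[
\mathcal V_\zeta=L/\delta L,\qquad\Lambda_\zeta=\OO^r/\delta L\subset\mathcal V_\zeta .
\]
The space $\mathcal V_\zeta$ is finite-dimensional, and $\Xi_\zeta\in\mathcal R$ acts on it linearly.

\begin{defn}
Let $(\omega_j)_{j\in J}$ be the countable family of all $\omega_{\gamma,k}$ and $\omega_{a,k}$. The \emph{linear flow} is
\[
\kappa(f)=\Bigl(\bigl(\ee^{\ii\omega_j(f)}\bigr)_{j\in J},\ \bigl(\ee^{\ii\Xi_\zeta(f)}\Lambda_\zeta\bigr)_{\zeta\in Z}\Bigr)\in\mathbb T^J\times\prod_{\zeta\in Z}{\rm Gr}(\mathcal V_\zeta).
\]
The closure of its range in this compact metrizable space is denoted by $\mathcal K$.
\end{defn}

We compare the solution with the linear flow by means of
\[
\Gamma_f=g_f\sum_k\ee^{-\ii\xi_k}E_k\quad\text{on }\widetilde\Omega,\qquad
\Gamma^a_f=g_f\,\ee^{-\ii\Xi_a}\quad\text{on }\Delta_a .
\]
By construction and by \eqref{gf},
\begin{gather}
\Gamma_f\circ\gamma=\Gamma_f\sum_k\ee^{-\ii\omega_{\gamma,k}}E_{\gamma k},\qquad
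\Gamma_f=\Gamma^a_f\sum_k\ee^{-\ii\omega_{a,k}}E_k,\label{mono}\\
W_f=\Gamma_fW\Gamma_f^{-1},\qquad
\Gamma^d_f(d)=g_f(d),\qquad
(\Gamma^\zeta_f)^{-1}\OO^r=\ee^{\ii\Xi_\zeta}\OO^r,\label{rec}
\end{gather}
for $d\in\mathcal D$ and $\zeta\in Z$. Every branch of $\Gamma_f$ extends holomorphically through the finite regular points and is unitary on the real axis. On $\Omega_\infty$ we have
\[
\Gamma_f=g_f^-\sum_k\ee^{\ii(f(z,w_k)-\xi_k)}E_k,
\]
so this branch is holomorphic at $\infty$ and $\Gamma_f(\infty)=1$.

\begin{lem}\label{lem:bound}
For all $f$, the matrices $\Gamma_f^{\pm1}$ and $(\Gamma^a_f)^{\pm1}$ have norm at most $s/|\beta(z)|$ at points over $\Omega$.
\end{lem}

\begin{proof}
The function
\[
v=\max_k\bigl(h_k+\log\norm{\delta g_fE_k}\bigr)
\]
is single-valued and subharmonic on $\Omega$. It satisfies $v\leq\log|\Phi|+C_f$: on bounded sets by \eqref{outer}, and near $\infty$ because $\Gamma_f$ is holomorphic there. Hence $v$ extends subharmonically to $\C_+$ and is at most the Poisson integral of its boundary values. These equal $\log|\delta|$ almost everywhere, since on $\R$ the function $h$ vanishes, $g_f$ is unitary and $E_k$ is an orthogonal projection. By Lemma~\ref{lem:delta}, $v\leq\log|\Phi_1|$, that is,
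\[
\ee^{h_k}\norm{g_fE_k}\leq1/|\beta| .
\]
In the same way $\ee^{-h_k}\norm{E_kg_f^{-1}}\leq1/|\beta|$. Summing over $k$ gives the claim.
\end{proof}

\subsection{Linearization}

\begin{thm}\label{thm:lin}
Let $\dim\H_+<\infty$. For every initial condition in $\urp$ there is a map $\Psi$ on $\mathcal K$, continuous in the Hilbert--Schmidt norm, such that
\[
\bigl((1-Q)X_f,\ X_f^*QX_f\bigr)=\Psi(\kappa(f))
\]
for all real polynomials $f$. Moreover, if $\kappa(f_n)$ converges, then $\Gamma_{f_n}$ and $\Gamma^a_{f_n}$ converge locally uniformly away from $Z$.
\end{thm}

The pair on the left determines $X_f$ up to a unitary transformation of $\ker D$. Such transformations commute with all the flows.

\begin{proof}
Let $\kappa(f_n)$ converge. Near a regular point $|\beta|$ is bounded below, and $\Gamma_f(\bar z)=(\Gamma_f(z)^*)^{-1}$. So by Lemma~\ref{lem:bound} the functions $\Gamma_{f_n}^{\pm1}$ form a normal family on $\widetilde\Omega$, and their branches form normal families in full neighbourhoods of the regular points. Let $\Gamma$ and $\Gamma'$ be the limits of two subsequences. We show that $Y=\Gamma'\Gamma^{-1}$ is the identity.

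By \eqref{mono}, $\Gamma$ and $\Gamma'$ have the same monodromy. So $Y$ is single-valued on $\Omega$.

Let $\zeta\in Z$ be a zero of $\delta$ of order $m$, and put $x=z-\zeta$. By \eqref{mono}, Lemma~\ref{lem:bound} and Vitali's theorem, the holomorphic functions $x^m(\Gamma^\zeta_{f_n})^{\pm1}$ converge near $\zeta$ along both subsequences. Denote the resulting limits of $\Gamma^\zeta_{f_n}$ by $\Gamma^\zeta$ and $\Gamma'^\zeta$. Then $Y=\Gamma'^\zeta(\Gamma^\zeta)^{-1}$.

The modules $L_n=(\Gamma^\zeta_{f_n})^{-1}\OO^r$ lie between $x^m\OO^r$ and $x^{-m}\OO^r$. By \eqref{rec} and the convergence of $\kappa(f_n)$, they converge to some $L_\infty$ as subspaces of the finite-dimensional space $x^{-m}\OO^r/x^m\OO^r$. The inclusions
\[
\Gamma^\zeta_{f_n}L_n\subset\OO^r,\qquad(\Gamma^\zeta_{f_n})^{-1}\OO^r\subset L_n
\]
are closed conditions on $L_n$ and on finitely many Laurent coefficients. Hence $\Gamma^\zeta L_\infty=\OO^r$, and likewise $\Gamma'^\zeta L_\infty=\OO^r$. So $Y\OO^r=\OO^r$, which means that $Y^{\pm1}$ is holomorphic at $\zeta$.

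Now $\beta^2Y^{\pm1}$ is bounded on $\C_+$ and vanishes at the zeros of $\beta^2$ with their multiplicities. Division by a Blaschke product then shows that $Y^{\pm1}$ is bounded. Moreover, $Y$ is holomorphic and unitary on $\R\setminus\{0\}$. By reflection it extends to a bounded holomorphic function on $\C\setminus\{0\}$. So $Y$ is constant, and $Y(\infty)=1$.

Thus $\Gamma_{f_n}$ converges. By \eqref{mono} and Vitali's theorem so does $\Gamma^a_{f_n}$. By \eqref{rec} and \eqref{gf}, $W_{f_n}$ converges and so does $\Pi_dX_{f_n}$ for each $d\in\mathcal D$. The norms $\norm{\Pi_dX_f}_2$ do not depend on $f$ and are square summable. So $(1-Q)X_{f_n}$ converges in $L^2$, and the convergence of $W_{f_n}$ gives that of $X_{f_n}^*QX_{f_n}$. This proves that $\Psi$ is well defined and extends continuously to $\mathcal K$.
\end{proof}

\begin{rem}
The map $\Psi$ can be computed from a reproducing kernel. The space $\Gamma_f^{-1}H^2(\C_+,\C^r)$ consists of the holomorphic functions $F$ on $\widetilde\Omega$ with the following properties:
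\begin{itemize}
\item $F\circ\gamma=\sum_k\ee^{\ii\omega_{\gamma,k}}E_{\gamma k}F$ for all $\gamma$;
\item $\sum_k\ee^{-\ii\omega_{\zeta,k}}E_kF\in\ee^{\ii\Xi_\zeta}\OO^r$ for all $\zeta\in Z$;
\item $\norm{\beta F}$ is dominated by the modulus of an outer function, and $\int_\R\norm F^2dx<\infty$.
\end{itemize}
Indeed, by Lemma~\ref{lem:bound} these conditions say that $\Gamma_fF$ is single-valued, belongs to $N^+$ and has square integrable boundary values. They involve $f$ only through $\kappa(f)$. The reproducing kernel of this space is
\[
\frac{\ii}{2\pi}\,\frac{\Gamma_f(z)^{-1}\bigl(\Gamma_f(z')^{-1}\bigr)^*}{z-\bar z'} .
\]
Letting $z'\to\infty$ in $\Omega_\infty$ recovers $\Gamma_f$, and \eqref{mono}, \eqref{rec} and \eqref{gf} then give $\Psi$.
\end{rem}

\begin{rem}
The trace-class condition on $D$ cannot be weakened to $D\in\bigcap_{p>1}L^p$. If $Z=\varnothing$, the proof above gives $\Gamma_f=1$, hence $W_f=W_0$ for all $f$. Now consider
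\[
S(z)=\frac1{z-1}\begin{pmatrix}1&\tan(1/z)\\\tan(1/z)&-1\end{pmatrix}=\sum_d\frac{S_d}{z-d},
\]
where $d$ runs over $1$ and the numbers $1/(\pi k+\pi/2)$, $k\in\mathbb Z$. The residues are Hermitian and summable. So $W=S+\sum_d\norm{S_d}/(z-d)$ is a Lax operator for a diagonal $D$ with these eigenvalues. Its discriminant is $-4(z-1)^{-2}\cos^{-2}(1/z)$, which has no zeros in $\C_+$. Yet for $f=z^2w$ the commutator $[N,W]$ contains the factor $(z+1)\tan(1/z)-1$ and is not zero, so $W$ moves.
\end{rem}

\subsection{Behaviour for large times}

Almost periodicity is meant in the sense of Bohr. A function is \emph{asymptotically almost periodic} as $t\to+\infty$ (or $t\to-\infty$) if its distance to some almost periodic function tends to zero.

\begin{cor}\label{cor:ap}
Let $\dim\H_+<\infty$ and fix $f$.
\begin{enumerate}
\item[\rm(i)] The functions $(1-Q)X_{tf}$ and $X_{tf}^*QX_{tf}$ are asymptotically almost periodic as $t\to\pm\infty$.
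\item[\rm(ii)] If $QX_0=0$, in particular if $D$ is injective, there are almost periodic solutions $X^\pm_t$ of \eqref{eqX} with $\norm{X_{tf}-X^\pm_t}_2\to0$ as $t\to\pm\infty$.
\item[\rm(iii)] Suppose that at each $\zeta\in Z$ either $\delta$ has a simple zero or all $E_k$ are holomorphic. Then $\mathcal K$ is a compact abelian group, $\kappa$ is a homomorphism, and the functions in {\rm(i)} are almost periodic.
\end{enumerate}
\end{cor}

\begin{proof}
The Pl\"ucker vector of $\ee^{\ii t\Xi_\zeta}\Lambda_\zeta$ solves a linear system with constant coefficients. So it equals $\sum_\lambda\ee^{\lambda t}p_\lambda(t)$, where the polynomials $p_\lambda$ take values in distinct generalized eigenspaces. Keep the terms with the largest $\Ree\lambda$, and among them those of the highest degree in $t$. Up to a scalar factor, the vector becomes $q(t)+o(1)$ as $t\to+\infty$, where $q$ is a trigonometric sum with linearly independent coefficients. In particular $\norm{q(t)}$ is bounded below, and the line $[q(t)]$ is quasi-periodic.

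Hence $\kappa(tf)$ is asymptotic to an almost periodic function $\kappa^+(t)$. Choose $t_n\to+\infty$ with $\kappa^+(\cdot+t_n)\to\kappa^+$. Then $\kappa^+(t)=\lim\kappa((t+t_n)f)\in\mathcal K$. Since $\Psi$ is uniformly continuous, (i) follows. In case (ii), the first component of $\Psi(\kappa^+(t))$ is $\lim X_{(t+t_n)f}$, which is a solution. Negative times are treated in the same way.

At a simple zero of $\delta$ exactly two eigenvalues meet, and they differ by a unit times $\sqrt{z-\zeta}$. Every holomorphic germ on $\Sigma$ over $\zeta$ is then a polynomial in $w$ with coefficients in $\OO$, so $\mathcal R=\OO[W]$. In both cases of (iii), therefore, $\mathcal R$ consists of holomorphic germs and $\Lambda_\zeta=\mathcal V_\zeta$. Only the torus coordinates of $\kappa$ move.
\end{proof}

\section{Minimal sets in rank two}\label{sec:su2}

We now show that the projection $Q$ cannot be dropped from Section~\ref{sec:finite}. Let $A=0$ and $\H_+=\C^2$. Let $D$ be any self-adjoint trace-class operator of infinite rank with $\dim\ker D\geq2$. We consider the flow $t^3_2$. For $A=0$ it is given by $f=z^2w$, that is,
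\begin{equation}\label{cubic}
\dot X=-\ii\,(DXX^*X+XX^*DX).
\end{equation}
We write $X_t$ and $g_t$ for $X_{tf}$ and $g_{tf}$. By \eqref{gf}, the flow preserves the complete metric space
\[
\XX=\{X\in L^2(\C^2,\H_-)\mid X^*\Pi_0X=1\},
\]
and it preserves the plane $\mathcal N=\im\Pi_0X$. The group ${\rm U}(\mathcal N)$ acts by left multiplication and commutes with the flow. On $\XX$ the operator $B$ is invertible, so $u_t=\ii X_tB^{-1}$ is a partial isometry of rank two.

\begin{thm}\label{thm:su2}
For all $X$ in a dense $G_\delta$ subset of $\XX$, the closure of the orbit of $X$ under \eqref{cubic} is a compact minimal set, on which ${\rm SU}(\mathcal N)\cong{\rm SU}(2)$ acts freely. The function $(1-\Pi_0)X_t$ is almost periodic, but $X_t$ is not asymptotically almost periodic in either direction of time.
\end{thm}

The proof adds a soliton whose spectral parameter $\zeta$ is close to $0$. It has little effect outside $\ker D$, but turns the kernel component by a prescribed rotation.

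\subsection{Dressing transformation}

\begin{lem}\label{lem:dress}
Let $Y_t$ be a solution, with function $g_t$, whose initial Lax operator $W^Y$ is scalar at $\zeta\in\C_+$. Let $\ell\subset\C^2$ be a line, let $\pi_t$ be the orthogonal projection onto $g_t(\zeta)\ell$, and put
\[
b_t(z)=1-\pi_t+\frac{z-\zeta}{z-\bar\zeta}\,\pi_t .
\]
Then $X_t=\sum_d\Pi_dY_t\,b_t(d)^{-1}$ is a solution.
\end{lem}

\begin{proof}
We have $b_t(\bar z)^*=b_t(z)^{-1}$ and $b_t(\infty)=1$. As $W^Y$ is scalar at $\zeta$ and $\bar\zeta$, the function $b_0W^Yb_0^{-1}$ has no pole at these points. Its difference with the Lax operator $W^X$ of $X_0$ is rational, has no other possible poles and vanishes at $\infty$. So $W^X=b_0W^Yb_0^{-1}$.

The function $\hat g_t=b_tg_tb_0^{-1}$ has no pole at $\zeta$, because $(1-\pi_t)g_t(\zeta)\pi_0=0$. Its determinant is $\det g_t$, and $\hat g_t(\bar z)^*=\hat g_t(z)^{-1}$. Hence it is entire and invertible. Moreover,
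\[
\hat g_t\exp\bigl(-\ii tf(z,W^X)\bigr)=b_tg_t^-b_0^{-1}
\]
is holomorphic at $\infty$ with value $1$. By Theorem~\ref{thm:formula}, the solution starting at $X_0$ has components $\Pi_dX_0\hat g_t(d)^{-1}=\Pi_dY_tb_t(d)^{-1}$.
\end{proof}

\subsection{Prescribed rotations of the kernel component}

For $X\in\XX$ let $S(z)=\sum_dS_d/(z-d)$ be the traceless part of $W(z)$. There is no term with $d=0$. If $\det S\not\equiv0$, then $\delta=4\det S$. We call $X$ \emph{generic of finite type} if $\Pi_dX=0$ for all but finitely many $d$, $S(0)\neq0$, $\sum_dS_d\neq0$, and the zeros of $\det S$ in $\C_+$ are simple.

\begin{lem}\label{lem:dense}
The points that are generic of finite type are dense in $\XX$.
\end{lem}

\begin{proof}
Truncate $X$ to $\ker D$ and the eigenspaces of $n\geq2$ non-zero eigenvalues. Then vary its components in these $n$ eigenspaces, which form a finite-dimensional vector space. The residues $S_d$ run over all traceless Hermitian matrices. So the numerator of $-\det S$ is $p_1^2+p_2^2+p_3^2$, where the $p_i$ are arbitrary real polynomials of degree less than $n$. It has degree $2n-2$ and simple zeros for $p_3=0$ and $p_1+\ii p_2=\prod_{j=1}^{n-1}(z-\ii j)$. Hence each of the required conditions holds outside a proper real algebraic subset.
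\end{proof}

For $V\in{\rm SU}(2)$ put $X^V=(1-\Pi_0)X+\Pi_0XV$.

\begin{prop}\label{prop:kick}
For $V\in{\rm SU}(2)\setminus\{1\}$ and $\varepsilon>0$, the set
\[
\mathcal U_{V,\varepsilon}=\bigl\{X\in\XX\mid\norm{X_t-X^V}_2<\varepsilon\text{ for some }t\in\R\bigr\}
\]
is open and dense in $\XX$.
\end{prop}

\begin{proof}
Openness follows from continuous dependence on the initial condition. Let $Y^0$ be generic of finite type, and let $S^0$ be the traceless part of its Lax operator. We approximate $Y^0$ by points of $\mathcal U_{V,\varepsilon}$.

\emph{Choice of the rotation.} The matrix $S^0(0)$ is Hermitian, traceless and non-zero. So the eigenprojections $E_1$, $E_2$ of $S^0$ are holomorphic near $0$, and $\pi^*=E_1(0)$ is orthogonal. For an orthogonal projection $\pi$ of rank one write $r_\theta(\pi)=1-\pi+\ee^{2\ii\theta}\pi$. There are $\theta\in(0,\pi)$ and a projection $\pi'$ with
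\begin{equation}\label{rot}
V=r_\theta(\pi')\,r_\theta(\pi^*)^{-1}.
\end{equation}
Indeed, let $\alpha=\Tr V\pi^*$. Then $\Ree\alpha<1$, so we can define $\theta\in(0,\pi)$ by $\ee^{2\ii\theta}=(1-\bar\alpha)/(\alpha-1)$. The unitary matrix $Vr_\theta(\pi^*)$ has determinant $\ee^{2\ii\theta}$ and trace $\alpha\ee^{2\ii\theta}+\bar\alpha=1+\ee^{2\ii\theta}$. Its eigenvalues are therefore $1$ and $\ee^{2\ii\theta}$, which gives \eqref{rot}.

\emph{Creation of a double point.} Choose non-zero eigenvalues $d_1$, $d_2$ of $D$ with $|d_2|\leq|d_1|/2$ and $\eta=|d_1|$ small. Below, $o(1)$ refers to $\eta\to0$. For $\zeta$ with $|\zeta-\eta\ee^{\ii\theta}|<\eta^2$ put
\[
S(z)=\frac{(z-\zeta)(z-\bar\zeta)}{(z-d_1)(z-d_2)}\,S^0(z).
\]
At the poles of $S^0$ the residues are multiplied by positive numbers $1+o(1)$. The new residues, at $d_1$ and $d_2$, are traceless, Hermitian and $O(\eta)$. Rescale the components of $Y^0$ accordingly and add components of norm $O(\sqrt\eta)$ in the two new eigenspaces. This gives $Y=Y^0+o(1)$ with $\Pi_0Y=\Pi_0Y^0$, whose Lax operator has traceless part $S$. In particular $W^Y(\zeta)$ is scalar.

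The surface $\Sigma$ and the projections $E_k$ are the same for $Y$ as for $Y^0$. For both, $\phi_1-\phi_2=cz+{\rm const}$ with the same $c=\pm2\norm{\sum_dS^0_d}\neq0$. By the uniqueness in Lemma~\ref{lem:h}, the function $h_1-h_2$ is also the same for both. It is harmonic and not identically zero on any open set, so we can choose $\zeta$ with $h_1(\zeta)\neq h_2(\zeta)$.

\emph{Return times.} The Lax operator of $Y$ has finitely many poles, so $Q=0$, and Corollary~\ref{cor:ap}(iii) applies to $Y$. Hence there are sequences $t_n\to+\infty$ and $t_n\to-\infty$ with $\kappa(t_nf)\to\kappa(0)$. Take one for which $t_n(h_2(\zeta)-h_1(\zeta))\to+\infty$. By Theorem~\ref{thm:lin}, $Y_{t_n}\to Y$ and $\Gamma^\zeta_{t_nf}\to1$. The latter convergence holds at $\zeta$ as well, because these functions are holomorphic there. We have
\[
g_t(\zeta)=\Gamma^\zeta_{tf}(\zeta)\bigl(\ee^{-th_1(\zeta)}E_1(\zeta)+\ee^{-th_2(\zeta)}E_2(\zeta)\bigr).
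\]
Choose a line $\ell$ within $o(1)$ of $\im\pi'$ such that $E_1(\zeta)\ell\neq0$. Then $g_{t_n}(\zeta)\ell\to\im E_1(\zeta)$. In the notation of Lemma~\ref{lem:dress},
\[
b_0(0)=r_\theta(\pi')+o(1),\qquad b_\infty:=\lim_nb_{t_n}(0)=r_\theta(\pi^*)+o(1).
\]

\emph{The dressed solution.} Let $X_t$ be given by Lemma~\ref{lem:dress}. At the poles of $S^0$ we have $b_t(d)=1+O(\eta)$. At $d_1$ and $d_2$ the matrix $b_t(d)$ is unitary and $\norm{\Pi_dY_t}_2=O(\sqrt\eta)$. Hence $(1-\Pi_0)(X_t-Y_t)=o(1)$ uniformly in $t$.

Since $\Pi_0X_0=\Pi_0Y^0b_0(0)^{-1}$, there is a unitary $U$ of the plane $\im\Pi_0Y^0$ with $U\Pi_0X_0=\Pi_0Y^0$. Extend it by the identity to $\H_-$. Then $UX_t$ is a solution and $UX_0=Y^0+o(1)$. By \eqref{rot},
\[
\lim_n\Pi_0UX_{t_n}=U\Pi_0Y^0b_\infty^{-1}=\Pi_0Y^0\,b_0(0)\,b_\infty^{-1}=\Pi_0Y^0V+o(1).
\]
So $UX_0\in\mathcal U_{V,\varepsilon}$ for small $\eta$, and Lemma~\ref{lem:dense} completes the proof.
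\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:su2}]
Let $\XX_1$ be the set of $X$ for which $\det S$ and its derivative have no common zero in $\C_+$. This condition is open on each compact subset of $\C_+$, so $\XX_1$ is a $G_\delta$. It is dense by Lemma~\ref{lem:dense}.

For $X\in\XX_1$ the function $(1-\Pi_0)X_t$ is almost periodic by Corollary~\ref{cor:ap}(iii). It determines $W$, so it evolves autonomously, and the closure $\mathcal T$ of its range is minimal. The orbit of $X$ lies in the compact invariant set
\[
\mathcal T\times\{\text{isometries }\C^2\to\mathcal N\}.
\]
Any minimal subset of this set projects onto $\mathcal T$, and ${\rm U}(\mathcal N)$ is transitive on the fibres. So a translate of that minimal subset contains $X$. Hence the orbit closure $\mathcal C$ of $X$ is compact and minimal.

Now intersect $\XX_1$ with the sets $\mathcal U_{V,1/m}$, for $m\geq1$ and $V$ in a countable dense subset of ${\rm SU}(2)\setminus\{1\}$. By Baire's theorem the intersection is a dense $G_\delta$. For $X$ in it, $\mathcal C$ contains all the points $X^V$, that is, all $UX$ with $U\in{\rm SU}(\mathcal N)$. These $U$ commute with the flow, so they preserve $\mathcal C$. The action is free because $\Pi_0X_t$ maps onto $\mathcal N$.

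If $X_t$ were almost periodic, $\mathcal C$ would be a compact abelian group and the flow a dense one-parameter group of translations. Every continuous map commuting with the flow would be a translation. Any two such maps would commute, which is false for ${\rm SU}(\mathcal N)$.

Finally, suppose that $X_t-F(t)\to0$ as $t\to+\infty$, with $F$ almost periodic. By minimality there are $t_n\to+\infty$ with $X_{t_n}\to X$. Along a subsequence $F(\cdot+t_n)$ converges uniformly to an almost periodic function, and this function is $X_t$. We have just excluded that. The case $t\to-\infty$ is the same.
\end{proof}

\begin{rem}
For $D$ trace class, norm convergence of all finite-rank solutions to almost periodic ones thus holds if $D$ is injective or of finite rank, and fails if $D$ has infinite rank and $\dim\ker D\geq2$. We do not decide the remaining case, in which $D$ has infinite rank and $\dim\ker D=1$; there Corollary~\ref{cor:ap} controls the solution up to one phase. For partial isometries of infinite rank, Theorem~\ref{thm:formula} gives the solution, but we make no claim about its behaviour for large times.
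\end{rem}

\end{document}
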